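\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Self-adjointness of many-body Dirac--Coulomb operators]{On the essential self-adjointness of many-body Dirac--Coulomb operators with distinct speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 3D Dirac--Coulomb operator for $N$ particles and any number of fixed nuclei, where the $j$th particle has limiting speed $c_j$. For every $N$, we prove that the operator is essentially self-adjoint, provided that the couplings are small and that any two interacting particles have different speeds. The dynamics preserves $H^{1/2}$ and obeys a space-time bound at the collisions. Singularities weaker than Coulomb may have any strength. Neither hypothesis can be dropped: essential self-adjointness fails once a coupling exceeds $\frac{\sqrt3}{2}|c_j-c_k|>0$, and if two interacting particles have the same speed, then every self-adjoint extension loses half of the derivatives of the initial data. The earlier works of Okaji, Kalf and Yamada and of Deckert and Oelker concern two particles. Our proof corrects the kinetic energy by a frequency localized Morawetz multiplier in the relative coordinate of each pair. Essential self-adjointness for equal speeds, the case in Derezi\'nski's original question, is not settled here.
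\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dirac--Coulomb operator for $N$ particles and $M$ fixed nuclei is
\begin{equation}\label{E:H}
H=\sum_{j=1}^N\big(c_j\,\alpha_j\cdot p_j+m_jc_j^2\beta_j\big)+\sum_{j=1}^N\sum_{k=j+1}^{N+M}\frac{\kappa_{jk}}{|x_j-x_k|},
\end{equation}
defined on $C_c^\infty\subset L^2(\R^{3N};(\C^4)^{\otimes N})$. Here $x_1,\dots,x_N\in\R^3$ are the variables, $p_j=-i\nabla_{x_j}$, and $x_{N+1},\dots,x_{N+M}$ are fixed points. The matrices $\alpha_j=(\alpha_j^1,\alpha_j^2,\alpha_j^3)$ and $\beta_j$ are the Dirac matrices $\alpha^l=\sigma^1\otimes\sigma^l$ and $\beta=\sigma^3\otimes1$, built from the Pauli matrices $\sigma^l$ and acting on the $j$th factor $\C^4$. The masses $m_j$ are nonnegative, the couplings $\kappa_{jk}$ are real, and $c_j>0$ is the limiting speed of the $j$th particle. For a nucleus we set $c_k=0$. Since couplings may vanish, there is no loss in assuming $M\geqslant1$. By Hardy's inequality $H$ is bounded from the Sobolev space $H^1$ to $L^2$, so $H^1$ lies in the domain of its closure.

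For the nonrelativistic analogue of \eqref{E:H}, Kato \cite{Kato} proved essential self-adjointness in 1951, for all $N$ and all couplings. In 2012, Derezi\'nski \cite{Der} drew attention to the lack of such a theorem for Dirac particles.

\begin{problem}[after Derezi\'nski \cite{Der}]\label{P:main}
Is $H$ essentially self-adjoint, at least when the couplings are small?
\end{problem}

Derezi\'nski asked this for atoms, where all the $c_j$ are equal. Speeds which depend on the species of particle occur, for example, in \cite{CG}. For $N=M=1$, it is classical that $H$ is essentially self-adjoint exactly when $|\kappa_{12}|\leqslant\frac{\sqrt3}{2}c_1$; see \cite{Thaller}. Two particles of equal speed were studied by Okaji, Kalf and Yamada \cite{OKY} and by Deckert and Oelker \cite{DO}. The latter construct, in a bounded external field, a self-adjoint extension which is distinguished by finite potential energy. We know of no published theorem giving essential self-adjointness for three or more Dirac particles with mutual Coulomb interaction, whatever their speeds and however weak the couplings.

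In this paper we answer Problem \ref{P:main} for every $N$ under the condition
\begin{equation}\label{E:distinct}
\kappa_{jk}=0\quad\text{whenever}\quad c_j=c_k .
\end{equation}
If the speeds are pairwise distinct, then \eqref{E:distinct} is no restriction on the couplings.

\begin{theorem}[Main theorem]\label{T:main}
There is $\kappa_0>0$, depending only on $N$, $M$ and the speeds, with the following property. Assume \eqref{E:distinct} and $|\kappa_{jk}|\leqslant\kappa_0$ for all $j,k$. Then:
\begin{enumerate}
\item[(i)] $H$ is essentially self-adjoint on $C_c^\infty$.
\item[(ii)] There is $C$ such that, for all $\psi_0\in H^{1/2}$ and $T>0$, the solution $\psi(t)=e^{-itH}\psi_0$ satisfies
\begin{equation}\label{E:spacetime}
\sup_{|t|\leqslant T}\|\psi(t)\|_{H^{1/2}}^2+\sum_{c_j\neq c_k}\int_{-T}^T\Big\|\frac{\psi(t)}{|x_j-x_k|}\Big\|_{L^2}^2dt\leqslant Ce^{CT}\|\psi_0\|_{H^{1/2}}^2 .
\end{equation}
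\item[(iii)] If all the masses vanish, then \eqref{E:spacetime} holds without the factor $e^{CT}$, and the spectrum of $H$ is purely absolutely continuous.
\end{enumerate}
If $|x_j-x_k|^{-1}$ in \eqref{E:H} is replaced by $|x_j-x_k|^{-a}$ with $0<a<1$, then \textup{(i)} and \textup{(ii)} hold under \eqref{E:distinct} alone, for couplings of any size.
\end{theorem}

Part (i) is stable under bounded symmetric perturbations. It therefore also covers weak Yukawa potentials, and particles of equal speed may interact through any bounded potential. Our second result shows that both hypotheses of Theorem \ref{T:main} are needed.

\begin{theorem}\label{T:sharp}
Let $1\leqslant j<k\leqslant N$, and let the couplings other than $\kappa_{jk}$ be arbitrary.
\begin{enumerate}
\item[(a)] Suppose that $c_j=c_k$ and $\kappa_{jk}\neq0$. Then there is $t_0>0$ such that, for every self-adjoint extension $\widetilde H$ of $H$, every $0<|t|<t_0$ and all $s'>s/2>0$, the operator $e^{-it\widetilde H}$ does not map $H^s$ into $H^{s'}$.
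\item[(b)] Suppose that $c_j\neq c_k$ and $|\kappa_{jk}|>\frac{\sqrt3}{2}|c_j-c_k|$. Then $H$ is not essentially self-adjoint.
\end{enumerate}
\end{theorem}

Together, the two theorems determine which weakly coupled systems keep a finite kinetic energy.

\begin{corollary}
Let $|\kappa_{jk}|\leqslant\kappa_0$ for all $j,k$. Then $H$ has a self-adjoint extension whose unitary group leaves $H^{1/2}$ invariant if and only if \eqref{E:distinct} holds. In that case $H$ has no other self-adjoint extension.
\end{corollary}

We stress that Theorem \ref{T:main} does not apply to the electrons of an atom, and we do not decide whether the atomic operator is essentially self-adjoint. Theorem \ref{T:sharp} does give information about that operator. By (a), none of its self-adjoint extensions preserves any Sobolev space of positive order. By (b), an arbitrarily small splitting of the speeds turns it into an operator which is not essentially self-adjoint. Hence no proof for atoms can be stable under perturbation of the speeds.

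Let us explain why the number of particles matters. The massless kinetic part
\[
H_0=\sum_{j=1}^Nc_j\,\alpha_j\cdot p_j
\]
has a symbol with eigenvalues $\sum_j\pm c_j|\xi_j|$. For two particles with $c_1\neq c_2$ and no charged nuclei, one can fix the total momentum, and what remains is elliptic. For $N\geqslant3$ the symbol vanishes on an unbounded cone even at zero total momentum. Thus energy conservation does not prevent the individual momenta from growing, and Kato's perturbation argument is unavailable. We control $K=\sum_j|p_j|$ directly, in three steps. Below, $r$ is the distance within a pair.

\medskip

\noindent\emph{Step A.} For an operator $X$ of order one, the identity $r[r^{-1},X]r=[X,r]$ turns the commutator with a Coulomb potential into a commutator of Calder\'on type \cite{Cal}, which is bounded. Hence $i[H,K]$ is dominated by a small multiple of $\sum r^{-2}$. This is one order too many for Nelson's commutator theorem \cite{FL}.

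\medskip

\noindent\emph{Step B.} Construct an operator $A$ of order one, to which Step A still applies, such that $i[H_0,A]\gtrsim\sum r^{-2}$. This is where we use that the relative velocity of a pair has length at least $|c_j-c_k|$.

\medskip

\noindent\emph{Step C.} The corrected kinetic energies $K\mp\varepsilon A$ then obey one-sided commutator bounds, one for each direction of time. Each bound shows that one deficiency index vanishes.

\medskip

The multiplier in Step B descends from that of Morawetz \cite{Mor}. Sums of such multipliers over pairs were used by Lavine \cite{Lav} for repulsive Schr\"odinger systems, and the two-particle version underlies the interaction Morawetz estimate \cite{CKSTT}. For one Dirac particle, see \cite{BDF}. Absorbing a derivative loss by adding an escape function to the energy is a device known from the work of Doi \cite{Doi}. Estimating a pair potential in one coordinate, with the other variables as spectators, goes back to Iorio and O'Carroll \cite{IO}, and X.~Chen and Holmer \cite{CH} combined it with frequency localization. The null space behind Theorem \ref{T:sharp}(a) plays a central role in \cite{DO}. The new ingredient here is the operator $A$. It is localized at the \emph{lower} of the two frequencies of a pair, which makes it stable under the singular forces of all the other particles.

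\subsection{Organization of the paper}

In \S\ref{S:main}, we deduce Theorem \ref{T:main} from three properties of $A$, stated as Theorem \ref{T:A}, and we define $A$. The commutator of $A$ with the kinetic part is estimated in \S\ref{S:kinetic}, and its commutator with the potential part in \S\ref{S:potential}. Both sections use lemmas in a single variable $x\in\R^3$, which are proved in \S\ref{S:lemmas}. Appendix \ref{S:sharp} contains the proof of Theorem \ref{T:sharp}.

\section{Proof of the main theorem}\label{S:main}

We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$. Inner products are linear in the second argument, and $\la y\ra=(1+|y|^2)^{1/2}$. If $X,Y$ are symmetric and bounded from $H^1$ to $L^2$, we understand their commutator as the quadratic form
\[
\la i[X,Y]\ra_u=-2\im\la Xu,Yu\ra,\qquad u\in H^1 .
\]
A \emph{link} is an ordered pair $e=(j,k)$ with $1\leqslant j\leqslant N$, $1\leqslant k\leqslant N+M$ and $c_j\neq c_k$. We put
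\[
y_e=x_j-x_k,\qquad \delta=\min_{e}|c_j-c_k|>0,\qquad \mathcal D(u)=\sum_e\big\||y_e|^{-1}u\big\|^2 .
\]
In \S\S\ref{S:main}--\ref{S:lemmas}, implicit constants depend only on $N$, $M$, the speeds and fixed cutoff functions.

The two cases of Theorem \ref{T:main} can be treated together. By \eqref{E:distinct}, we can write
\begin{equation}\label{E:general}
H=H_0+\sum_eW_e(y_e)+B,
\end{equation}
where $B$ is multiplication by a bounded Lipschitz function with Hermitian matrix values, and the real functions $W_e\in C^2(\R^3\setminus0)$ satisfy
\begin{equation}\label{E:W}
|\partial^\gamma W_e(y)|\leqslant\kappa|y|^{-1-|\gamma|},\qquad|\gamma|\leqslant2 .
\end{equation}
In the Coulomb case, $B$ is the mass term and $\kappa=2\kappa_0$. For the potential $\kappa_{jk}|y|^{-a}$ with $a<1$, we cut off smoothly at $|y|\sim r_0$ and include the outer part in $B$. Then $\kappa=O(r_0^{1-a})$ is as small as we wish. So it suffices to consider \eqref{E:general} with $\kappa>0$ small.

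Define $g_e=\kappa/(W_e+2\kappa|y|^{-1})$, so that $W_e=\kappa/g_e-2\kappa/|y|$. By \eqref{E:W}, there is an absolute constant $C_0$ such that, for every $\tau\geqslant0$, both $g=g_e+\tau$ and $g=|y|+\tau$ satisfy
\begin{equation}\label{E:distance}
g(y)\geqslant\tfrac13|y|,\qquad|\nabla g(y)|\leqslant C_0,\qquad|\triangle g(y)|\leqslant C_0|y|^{-1}\qquad(y\neq0).
\end{equation}
We call any $g\in C(\R^3)\cap C^2(\R^3\setminus0)$ satisfying \eqref{E:distance} a \emph{distance function}. Theorem \ref{T:main} is a consequence of the following result.

\begin{theorem}\label{T:A}
There is a symmetric operator $A$ with domain $H^1$ such that, for all $u,u'\in H^1$, all links $e$ and all distance functions $g$,
\begin{gather}
\|Au\|\lesssim\|Ku\|,\qquad|\la u',Au\ra|\lesssim\|K^{1/2}u'\|\,\|K^{1/2}u\|,\label{E:size}\\
\la i[H_0,A]\ra_u\gtrsim\mathcal D(u),\label{E:kinetic}\\
\big|\la i[g(y_e)^{-1},A]\ra_u\big|+\big|\la i[g(y_e)^{-1},K]\ra_u\big|\lesssim\big\||y_e|^{-1}u\big\|^2 .\label{E:potential}
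\end{gather}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main}, assuming Theorem \ref{T:A}]
\emph{Step I.} By \eqref{E:size}, we can fix $\varepsilon>0$ such that $\|\varepsilon Au\|\leqslant\frac12\|Ku\|$ and $|\la u,\varepsilon Au\ra|\leqslant\frac12\la u,Ku\ra$. Let
\[
\cN_\pm=1+K\mp\varepsilon A .
\]
By the Kato--Rellich theorem, $\cN_\pm$ is self-adjoint on $H^1$. Moreover $\cN_\pm\geqslant1$, and $\la u,\cN_\pm u\ra$ is comparable to $\|u\|_{H^{1/2}}^2$. For $\tau\geqslant0$, let
\[
H^{(\tau)}=H_0+\sum_e\Big(\frac{\kappa}{g_e(y_e)+\tau}-\frac{2\kappa}{|y_e|+\tau}\Big)+B,
\]
so that $H^{(0)}=H$. Since $B$ is bounded on $H^{1/2}$, the second estimate in \eqref{E:size} gives $|\la i[B,\cN_\pm]\ra_u|\leqslant C_B\la u,\cN_\pm u\ra$, where $C_B=0$ if $B=0$. The operators $H_0$ and $K$ commute. Hence \eqref{E:kinetic} and \eqref{E:potential} give constants $b,C>0$, independent of $\kappa$, $\tau$ and $B$, such that
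\[
\pm\la i[H^{(\tau)},\cN_\pm]\ra_u\leqslant-(2b-C\kappa)\mathcal D(u)+C_B\la u,\cN_\pm u\ra .
\]
From now on we take $\kappa\leqslant b/C$. Then, for all $u\in H^1$ and $\tau\geqslant0$,
\begin{equation}\label{E:onesided}
\pm\la i[H^{(\tau)},\cN_\pm]\ra_u+b\,\mathcal D(u)\leqslant C_B\la u,\cN_\pm u\ra .
\end{equation}

\emph{Step II.} We prove (i) by the argument of Faris and Lavine \cite{FL}. Let $2\lambda>C_B$ and suppose that $H^*\psi=\mp i\lambda\psi$. Put $u=\cN_\pm^{-1}\psi\in H^1$. Since $u$ is in the domain of the closure of $H$,
\[
\la Hu,\cN_\pm u\ra=\la u,H^*\psi\ra=\mp i\lambda\la u,\cN_\pm u\ra .
\]
Therefore $\pm\la i[H,\cN_\pm]\ra_u=2\lambda\la u,\cN_\pm u\ra$. By \eqref{E:onesided} with $\tau=0$, we get $u=0$ and hence $\psi=0$. Both deficiency indices vanish, which is (i).

\emph{Step III.} Let $\tau>0$ and $\psi_0\in H^1$. The operator $H^{(\tau)}-H_0$ is bounded on $L^2$ and on $H^1$. So $\psi_\tau(t)=e^{-itH^{(\tau)}}\psi_0$ belongs to $C(\R;H^1)\cap C^1(\R;L^2)$, and
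\[
\frac{d}{dt}\la\psi_\tau,\cN_\pm\psi_\tau\ra=\la i[H^{(\tau)},\cN_\pm]\ra_{\psi_\tau}.
\]
We use \eqref{E:onesided} with $\cN_+$ for $t\geqslant0$ and with $\cN_-$ for $t\leqslant0$. Gronwall's inequality gives
\begin{equation}\label{E:uniform}
\sup_{|t|\leqslant T}\|\psi_\tau(t)\|_{H^{1/2}}^2+\int_{-T}^T\mathcal D(\psi_\tau(t))\,dt\lesssim e^{C_BT}\|\psi_0\|_{H^{1/2}}^2,
\end{equation}
uniformly in $\tau$. By dominated convergence, $H^{(\tau)}u\to Hu$ as $\tau\to0$ for every $u\in C_c^\infty$. By Step II, $C_c^\infty$ is a common core of all these operators. Strong convergence of self-adjoint operators on a common core implies strong convergence of their unitary groups \cite[Theorems VIII.21 and VIII.25]{RS}. Thus $\psi_\tau(t)\to\psi(t)$ in $L^2$ for each $t$. The functionals $\|\cdot\|_{H^{1/2}}$ and $\mathcal D$ are lower semicontinuous on $L^2$, so Fatou's lemma gives \eqref{E:uniform} for $\psi$. Approximating $\psi_0\in H^{1/2}$ by elements of $H^1$ and passing to the limit in the same way, we obtain (ii).

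\emph{Step IV.} In the massless Coulomb case $B=0$, so $C_B=0$ in \eqref{E:uniform}. Let $\psi_0\in C_c^\infty$ and let $e$ be any link. Then
\[
|\la\psi_0,e^{-itH}\psi_0\ra|\leqslant\big\||y_e|\psi_0\big\|\,\mathcal D(\psi(t))^{1/2}\in L^2_t(\R).
\]
By Plancherel's theorem, the spectral measure of $\psi_0$ has a density. Such vectors $\psi_0$ are dense, and (iii) follows.
\end{proof}

It remains to prove Theorem \ref{T:A}. We begin with the construction of $A$.

The letters $\mu,\lambda$ now range over $2^{\mathbb Z}$. Fix a real radial $\varphi\in C_c^\infty(\R^3)$, supported in $\{\frac12\leqslant|\xi|\leqslant2\}$, such that $\varphi_\mu=\varphi(\cdot/\mu)$ satisfies $\sum_\mu\varphi_\mu^2=1$ away from the origin. Let
\[
\Theta_\mu=\sum_{\lambda\geqslant\mu}\varphi_\lambda^2 .
\]
This function vanishes for $|\xi|\leqslant\mu/2$ and equals $1$ for $|\xi|\geqslant\mu$. In particular, $\Theta_{\mu/2}=1$ on the supports of $\varphi_\mu$ and $\Theta_\mu$. For $\sigma=\pm1$, let
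\[
\Lambda_j^\sigma=\frac12\Big(1+\sigma\,\alpha_j\cdot\frac{p_j}{|p_j|}\Big).
\]
These are orthogonal projections which commute with $H_0$. The anticommutation relations of the Dirac matrices give
\begin{equation}\label{E:velocity}
\Lambda_j^\sigma\,\alpha_j\,\Lambda_j^\sigma=\sigma\frac{p_j}{|p_j|}\Lambda_j^\sigma .
\end{equation}
For a link $e=(j,k)$, a frequency $\mu$ and signs $\sigma,\sigma'$, define
\begin{align*}
P&=P^{e,\sigma,\sigma'}_\mu=\varphi_\mu(p_j)\,\Theta_\mu(p_k)\,\Lambda_j^\sigma\Lambda_k^{\sigma'},\\
Z&=\Theta_{\mu/2}(p_j)\,\Theta_{\mu/2}(p_k),\\
v&=\Big(c_j\sigma\frac{p_j}{|p_j|}-c_k\sigma'\frac{p_k}{|p_k|}\Big)Z .
\end{align*}
Thus $\mu$ is the lower frequency of the pair, and $v$ is its relative velocity. If $k$ is a nucleus, we omit the sign $\sigma'$, the factors $\Theta_\mu(p_k)$, $\Theta_{\mu/2}(p_k)$ and $\Lambda_k^{\sigma'}$, and every term containing $c_k=0$. This convention stays in force below. The operators $P$, $Z$ and $v_l$ are bounded and self-adjoint, and they commute with each other and with $H_0$.

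Our Morawetz weight is
\[
h(y)=\la y\ra-\la y\ra^{1/2}.
\]
Writing $\rho=\la y\ra$, we find that the eigenvalues of its Hessian are
\[
\big(1-\tfrac12\rho^{-1/2}\big)\rho^{-1}\qquad\text{and}\qquad\big(1-\tfrac12\rho^{-1/2}\big)\rho^{-3}+\tfrac14\rho^{-3/2}(1-\rho^{-2}).
\]
Both are at least $\frac14\rho^{-3/2}$. Hence
\begin{equation}\label{E:h}
|\nabla h|\leqslant1,\qquad\nabla^2h\geqslant\tfrac14\la y\ra^{-3/2}I,\qquad|\nabla^3h|\lesssim\la y\ra^{-2}.
\end{equation}
Let $L\geqslant1$ be a constant, to be fixed in \S\ref{S:kinetic}, and put $a=(\nabla h)(\mu y_e/L)$. We define
\begin{equation}\label{E:defA}
A^{e,\sigma,\sigma'}_\mu=\frac\mu2\sum_{l=1}^3P(a_lv_l+v_la_l)P,\qquad A=\sum_{e,\sigma,\sigma'}\sum_\mu A^{e,\sigma,\sigma'}_\mu .
\end{equation}
Each summand is self-adjoint, has norm $\lesssim\mu$, and is localized on both sides to $\mu/2\leqslant|p_j|\leqslant2\mu$. By almost orthogonality, the series for $Au$ converges in $L^2$ for every $u\in H^1$, and \eqref{E:size} holds. Consequently, the forms in \eqref{E:kinetic} and \eqref{E:potential} may be computed term by term.

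\section{Estimate of the kinetic part}\label{S:kinetic}

In this section we prove \eqref{E:kinetic}. We use Lemmas \ref{L:pair} and \ref{L:Hardy} from \S\ref{S:lemmas}. The first task is a lower bound at a single frequency.

\begin{theorem}\label{T:single}
If $L$ is large enough, depending only on the speeds, then for all $e,\sigma,\sigma',\mu$ and $u\in H^1$,
\[
\la i[H_0,A^{e,\sigma,\sigma'}_\mu]\ra_u\geqslant\frac{\delta^2\mu^2}{8L}\big\|\la\mu y_e/L\ra^{-3/4}P^{e,\sigma,\sigma'}_\mu u\big\|^2 .
\]
\end{theorem}

\begin{proof}
In this proof no implicit constant depends on $L$ or $\mu$. Put
\[
f=Pu,\qquad\omega=\la\mu y_e/L\ra^{-3/4},\qquad G=(\nabla^2h)(\mu y_e/L),\qquad\eta=c_j\alpha_j-c_k\alpha_k .
\]

\emph{Step I.} We have $i[H_0,a_l]=(\mu/L)\sum_n\eta_nG_{nl}$. The other factors in \eqref{E:defA} commute with $H_0$, and all the factors preserve $H^1$. Hence
\begin{equation}\label{E:firstcomm}
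\la i[H_0,A^{e,\sigma,\sigma'}_\mu]\ra_u=\frac{\mu^2}{L}\re\sum_{l,n}\la\eta_nf,G_{nl}v_lf\ra .
\end{equation}
We want to replace the matrices $\eta_n$ by the velocities $v_n$. Let $\Pi=Z\Lambda_j^\sigma\Lambda_k^{\sigma'}$. Then $\Pi v_lf=v_lf$, and \eqref{E:velocity} gives $\Pi\eta_nf=v_nf$. Therefore
\begin{equation}\label{E:split}
\la\eta_nf,G_{nl}v_lf\ra=\la v_nf,G_{nl}v_lf\ra+\la\eta_nf,[G_{nl},\Pi]v_lf\ra .
\end{equation}

\emph{Step II.} By \eqref{E:h}, $|\nabla_yG|\lesssim(\mu/L)\omega^2$. Also $|\nabla_y\omega|\lesssim(\mu/L)\omega$. We apply Lemma \ref{L:pair} with $\theta=\mu/L$. For each of the operators $S=\Pi,Z,v_l$, it yields
\begin{equation}\label{E:three}
\|\omega^{-1}[G_{nl},S]\omega^{-1}\|\lesssim L^{-1},\qquad\|[\omega,S]\omega^{-1}\|\lesssim L^{-1},\qquad\|\omega S\omega^{-1}\|\lesssim1 .
\end{equation}
The last term in \eqref{E:split} is thus bounded by
\[
CL^{-1}\|\omega\eta_nf\|\,\|\omega v_lf\|\lesssim L^{-1}\|\omega f\|^2 .
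\]

\emph{Step III.} For the first term on the right of \eqref{E:split}, the convexity in \eqref{E:h} gives
\[
\sum_{l,n}\la v_nf,G_{nl}v_lf\ra\geqslant\tfrac14\|\omega vf\|^2 .
\]
The symbol of $v$ has length at least $|c_j-c_k|\geqslant\delta$ times the symbol of $Z$. Using this, the identity $Zf=f$, and the second bound in \eqref{E:three} twice, we obtain
\begin{align*}
\|\omega vf\|&\geqslant\|v\omega f\|-CL^{-1}\|\omega f\|\\
&\geqslant\delta\|Z\omega f\|-CL^{-1}\|\omega f\|\geqslant(\delta-C'L^{-1})\|\omega f\| .
\end{align*}
For large $L$, the real part of the sum in \eqref{E:firstcomm} is therefore at least $\frac18\delta^2\|\omega f\|^2$.
\end{proof}

We fix such an $L$. Let $P^e_\mu$ be the sum of $P_\mu^{e,\sigma,\sigma'}$ over the signs, that is, $P_\mu^e=\varphi_\mu(p_j)\Theta_\mu(p_k)$. Since $\la\mu y/L\ra\leqslant\la\mu y\ra$, Theorem \ref{T:single} implies
\begin{equation}\label{E:summed}
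\la i[H_0,A]\ra_u\gtrsim\sum_e\sum_\mu\mu^2\big\|\la\mu y_e\ra^{-3/4}P^e_\mu u\big\|^2 .
\end{equation}
It remains to show that the right side controls $\mathcal D(u)$. Let $e=(j,k)$ join two particles, so that $\bar e=(k,j)$ is a link as well. We split $1=\sum_{\mu,\lambda}\varphi_\mu(p_j)^2\varphi_\lambda(p_k)^2$ into the parts $\lambda\geqslant\mu$ and $\lambda<\mu$. Since $\Theta_{2\mu}=\Theta_{2\mu}\Theta_\mu$, this gives
\begin{equation}\label{E:reconstruct}
u=\sum_\mu\varphi_\mu(p_j)P^e_\mu u+\sum_\mu\varphi_\mu(p_k)\Theta_{2\mu}(p_j)P^{\bar e}_\mu u,
\end{equation}
with convergence in $L^2$. If $k$ is a nucleus, only the first sum is present.

We apply Lemma \ref{L:Hardy} to the first sum in the variable $x_j$, with all other variables frozen and $x_k$ as the origin. We treat the second sum likewise in the variable $x_k$, and remove the factor $\Theta_{2\mu}(p_j)$ by Lemma \ref{L:pair} with $\theta=\mu$. Integrating over the frozen variables, and passing from finite to infinite sums by Fatou's lemma, we get
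\[
\big\||y_e|^{-1}u\big\|^2\lesssim\sum_\mu\mu^2\Big(\big\|\la\mu y_e\ra^{-3/4}P^e_\mu u\big\|^2+\big\|\la\mu y_e\ra^{-3/4}P^{\bar e}_\mu u\big\|^2\Big).
\]
The last term is absent if $k$ is a nucleus. Together with \eqref{E:summed}, this proves \eqref{E:kinetic}.

\section{Estimate of the potential part}\label{S:potential}

In this section we prove \eqref{E:potential}, and so complete the proof of Theorem \ref{T:A}. We use Lemmas \ref{L:comm} and \ref{L:square} from \S\ref{S:lemmas}, where the symbol class $S^0$ is also defined. Fix a link $e'$ and a distance function $g$, and write simply $g$ for $g(y_{e'})$.

\emph{Step I.} Let $X$ be either $A$ or $K$. In both cases $X=\sum_\mu X_\mu$, where $X_\mu$ is bounded and self-adjoint. Each $X_\mu$ is a sum of a bounded number of terms
\begin{equation}\label{E:terms}
\mu\,S_\mu b_\mu S'_\mu .
\end{equation}
Here $b_\mu$ is a scalar function of the positions with $|b_\mu|\leqslant1$. Each of $S_\mu$ and $S_\mu'$ has the form
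\begin{equation}\label{E:form}
n(p_k/\mu)\,m(p_j/\mu),
\end{equation}
where $m$ is smooth and supported in $\{\frac12\leqslant|\xi|\leqslant2\}$, $n\in S^0$, and the two factors commute. The symbols come from a fixed finite list, and the factor $n$ may be absent. For $A$, this can be read off from \eqref{E:defA}. For $K$, we use
\[
|p_j|=\sum_\mu\mu\,\Big(\frac{|p_j|}{\mu}\varphi_\mu(p_j)\Big)\varphi_\mu(p_j).
\]
The adjoint of an operator \eqref{E:form} has the same form.

\emph{Step II.} We claim that every family \eqref{E:form} satisfies
\begin{equation}\label{E:twosquares}
\sum_\mu\|S_\mu f\|^2\lesssim\|f\|^2,\qquad\sum_\mu\mu^2\|[S_\mu,g]f\|^2\lesssim\|f\|^2 .
\end{equation}
The first bound follows from Plancherel's theorem. For the second, write
\[
[S_\mu,g]=n(p_k/\mu)\,[m(p_j/\mu),g]+[n(p_k/\mu),g]\,m(p_j/\mu).
\]
When all variables but one are frozen, $g$ is either constant or a distance function of the remaining variable, up to a translation and a reflection. Thus Lemma \ref{L:square}, applied in $x_j$, handles the first term. By Lemma \ref{L:comm}(a), applied in $x_k$, we have $\|[n(p_k/\mu),g]\|\lesssim\mu^{-1}$. So the second term is handled by Plancherel's theorem.

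\emph{Step III.} Let $u\in H^1$ and $f=u/g$. Then $\|f\|\leqslant3\||y_{e'}|^{-1}u\|$ by \eqref{E:distance}, and $gf\in L^2$. By Lemma \ref{L:comm}(a), $X_\mu$ preserves the domain of $g$ and $[X_\mu,g]$ is bounded. Hence
\[
\big|\la i[g^{-1},X_\mu]\ra_u\big|=\big|\la f,X_\mu gf\ra-\la gf,X_\mu f\ra\big|=\big|\la f,[X_\mu,g]f\ra\big| .
\]
Since $b_\mu$ commutes with $g$, the contribution of a term \eqref{E:terms} is at most
\[
\mu\|[S_\mu^*,g]f\|\,\|S'_\mu f\|+\|S_\mu^*f\|\,\mu\|[S_\mu',g]f\| .
\]
By Cauchy--Schwarz and \eqref{E:twosquares}, the sum of these quantities over $\mu$ is $\lesssim\|f\|^2$. This proves \eqref{E:potential}.

\section{Commutator and Hardy estimates}\label{S:lemmas}

Except in Lemma \ref{L:pair}, we work on $L^2(\R^3)$ with values in a finite dimensional space, and $p=-i\nabla$. The class $S^0$ consists of the smooth matrix valued functions $m$ on $\R^3$ such that $|\partial^\gamma m(\xi)|\leqslant C_\gamma\la\xi\ra^{-|\gamma|}$ for all $\gamma$. Implicit constants may depend on the $C_\gamma$ and on the exponents below, but not on $\mu$ or $\theta$.

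\subsection{Weighted commutator estimates}

\begin{lemma}\label{L:comm}
Let $m\in S^0$, $0<\theta\leqslant\mu$ and $w=\la\theta x\ra$. Let $F$ be a scalar, locally Lipschitz function, and let $s,s'\in\R$.
\begin{enumerate}
\item[(a)] We have $\|[F,m(p/\mu)]\|\lesssim\mu^{-1}\|\nabla F\|_{L^\infty}$. In particular, if $F$ is Lipschitz, then $m(p/\mu)$ preserves the domain of multiplication by $F$.
\item[(b)] If $|\nabla F|\leqslant\theta w^{-s-s'}$, then $\|w^{s}[F,m(p/\mu)]w^{s'}\|\lesssim\theta/\mu$.
\item[(c)] We have $\|w^sm(p/\mu)w^{-s}\|\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We multiply $m$ by a smooth cutoff at a large radius. This keeps the constants $C_\gamma$ bounded, and the cutoff is removed at the end by a weak limit. So we may assume that $m$ has compact support. Its inverse Fourier transform then obeys the standard bound
\[
|\check m(z)|\lesssim|z|^{-3}\la z\ra^{-n}\qquad\text{for every }n,
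\]
with a constant depending only on $n$ and finitely many $C_\gamma$ \cite[Chapter VI, \S4]{Stein}. The commutator has the kernel $(F(x)-F(x'))\mu^3\check m(\mu z)$, where $z=x-x'$.

Under the hypothesis of (b), the inequality $w(x+z')\lesssim w(x)\la\theta z'\ra$ gives
\[
w(x)^s|F(x)-F(x')|w(x')^{s'}\lesssim\theta|z|\la\theta z\ra^{|s|+2|s'|}.
\]
Since $\theta\leqslant\mu$, the kernel of the operator in (b) is dominated by a function of $z$ with $L^1$ norm $\lesssim\theta/\mu$. This proves (b). Part (a) is the case $s=s'=0$, after multiplying $F$ by a constant. For (c), write
\[
w^sm(p/\mu)w^{-s}=m(p/\mu)+[w^s,m(p/\mu)]w^{-s},
\]
and use (b) together with $|\nabla w^s|\lesssim\theta w^s$.
\end{proof}

\begin{lemma}\label{L:pair}
Let $e=(j,k)$ be a link, $F=F(y_e)$ and $w=\la\theta y_e\ra$. Then parts \textup{(b)} and \textup{(c)} of Lemma \ref{L:comm} hold on $L^2(\R^{3N})$ with $m(p/\mu)$ replaced by any fixed finite sum of operators $m(p_j/\mu)n(p_k/\mu)$, where $m,n\in S^0$.
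\end{lemma}

\begin{proof}
For a single factor, we freeze the other variables and apply Lemma \ref{L:comm}. Part (c) for a product is then immediate. For (b), with the arguments of $m$ and $n$ suppressed,
\[
w^s[F,mn]w^{s'}=\big(w^s[F,m]w^{s'}\big)\big(w^{-s'}nw^{s'}\big)+\big(w^smw^{-s}\big)\big(w^s[F,n]w^{s'}\big).\qedhere
\]
\end{proof}

\subsection{A Hardy inequality and a square function estimate}

\begin{lemma}\label{L:Hardy}
For every finite family of functions $u_\mu\in L^2(\R^3)$,
\[
\Big\||x|^{-1}\sum_\mu\varphi_\mu(p)u_\mu\Big\|^2\lesssim\sum_\mu\mu^2\big\|\la\mu x\ra^{-3/4}u_\mu\big\|^2 .
\]
\end{lemma}

\begin{proof}
By duality, it suffices to prove that
\begin{equation}\label{E:dual}
\sum_\mu\mu^{-2}\big\|\la\mu x\ra^{3/4}\varphi_\mu(p)|x|^{-1}f\big\|^2\lesssim\|f\|^2
\end{equation}
for $f\in L^2$ with compact support in $\R^3\setminus0$. For dyadic $\rho$, let $f_\rho$ be the restriction of $f$ to $\{\rho\leqslant|x|<2\rho\}$.

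If $\mu\rho\geqslant1$, then Lemma \ref{L:comm}(c) with $\theta=\mu$ gives
\[
\mu^{-1}\big\|\la\mu x\ra^{3/4}\varphi_\mu(p)|x|^{-1}f_\rho\big\|\lesssim(\mu\rho)^{-1/4}\|f_\rho\| .
\]
If $\mu\rho<1$, then $\la\mu x\ra\lesssim\la\mu(x-x')\ra$ for $x'$ in the support of $f_\rho$. By Young's inequality, the same quantity is then bounded by a constant times
\[
\mu^{-1}\big\|\la\mu x\ra^{3/4}\mu^3\check\varphi(\mu x)\big\|_{L^2}\big\||x|^{-1}f_\rho\big\|_{L^1}\lesssim(\mu\rho)^{1/2}\|f_\rho\| .
\]
Summing in $\rho$ and using Schur's test, we obtain \eqref{E:dual}.
\end{proof}

The last lemma is an elementary case of the square function estimates associated with Calder\'on's commutator \cite{Cal}.

\begin{lemma}\label{L:square}
Let $m$ be smooth and supported in $\{\frac12\leqslant|\xi|\leqslant2\}$, and let $g$ be a distance function. Then
\[
\sum_\mu\mu^2\|[m(p/\mu),g]f\|^2\lesssim\|f\|^2 .
\]
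\end{lemma}

\begin{proof}
Write $m_\mu=m(p/\mu)$. Since $f=\sum_\lambda\varphi_\lambda(p)^2f$ and $\sum_\lambda\|\varphi_\lambda(p)f\|^2=\|f\|^2$, Schur's test reduces the lemma to
\begin{equation}\label{E:offdiag}
\mu\|[m_\mu,g]\varphi_\lambda(p)\|\lesssim\min(\lambda/\mu,\mu/\lambda).
\end{equation}
If $\mu/8<\lambda<8\mu$, this is Lemma \ref{L:comm}(a). In the remaining cases $m_\mu\varphi_\lambda(p)=0$.

If $\lambda\geqslant8\mu$, then $[m_\mu,g]\varphi_\lambda(p)=m_\mu[g,\varphi_\lambda(p)]$. By Lemma \ref{L:comm}(a), this operator has norm $\lesssim\lambda^{-1}$, which gives \eqref{E:offdiag}.

Finally, let $\lambda\leqslant\mu/8$, and let $F=\varphi_\lambda(p)f$ with $f$ a Schwartz function. Put $\widetilde m(\xi)=|\xi|^{-2}m(\xi)$, so that $m_\mu=-\mu^{-2}\widetilde m_\mu\triangle$. Because $g$ is Lipschitz, its distributional Laplacian has no mass at the origin. Hence
\begin{align*}
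[m_\mu,g]F=m_\mu(gF)&=-\mu^{-2}\widetilde m_\mu\big(F\triangle g+2\nabla g\cdot\nabla F+g\triangle F\big)\\
&=-\mu^{-2}\Big(\widetilde m_\mu\big(F\triangle g+2\nabla g\cdot\nabla F\big)+[\widetilde m_\mu,g]\triangle F\Big),
\end{align*}
where we used $\widetilde m_\mu\triangle F=0$. By \eqref{E:distance}, Hardy's inequality and Lemma \ref{L:comm}(a),
\[
\|[m_\mu,g]F\|\lesssim\mu^{-2}\big(\|\nabla F\|+\mu^{-1}\|\triangle F\|\big)\lesssim\mu^{-2}\lambda\|f\| .
\]
This proves \eqref{E:offdiag} in the last case.
\end{proof}

\appendix

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

We may assume that $(j,k)=(1,2)$. We use the coordinates
\[
y=x_1-x_2,\qquad z=\big(\tfrac12(x_1+x_2),x_3,\dots,x_N\big),
\]
and write $r=|y|$, $\hat y=y/r$ and $\kappa=\kappa_{12}$. Then
\[
H=D+\frac\kappa r+H',\qquad D=-i(c_1\alpha_1-c_2\alpha_2)\cdot\nabla_y .
\]
Here $H'$ is the sum of a symmetric, constant coefficient, first order operator in $z$ and of the remaining potentials. Choose $r_0>0$ and a ball $O$ in the $z$ variables such that these potentials are bounded on $\{r<r_0\}\times O$. Fix a real $b\in C_c^\infty(O)$ with $\|b\|=1$.

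We need a special spinor. Recall that $\C^4=\C^2\otimes\C^2$ and $\alpha^l=\sigma^1\otimes\sigma^l$. For particles $1$ and $2$, take the first factors $\C^2$ to be eigenvectors of $\sigma^1$ with eigenvalues $+1$ and $-1$ respectively. Put the two second factors in the spin singlet state, and take any unit vector for the remaining particles. The singlet is annihilated by $\sigma^l\otimes1+1\otimes\sigma^l$, and each single spin has mean zero in it. The resulting unit vector $\chi$ therefore satisfies
\begin{equation}\label{E:chi}
\alpha_1^l\chi=\alpha_2^l\chi,\qquad\la\chi,\alpha_1^l\chi\ra=0,\qquad l=1,2,3 .
\end{equation}

\begin{proof}[Proof of \textup{(a)}]
Since $c_1=c_2$, \eqref{E:chi} shows that $D(F\chi)=0$ for every scalar function $F(y)$. Fix $F\in C_c^\infty(\{1<|y|<2\})$ with $\|F\|=1$. For $0<\rho<r_0/2$, let
\[
\psi_\rho(t)=e^{-it\kappa/r}\rho^{-3/2}F(y/\rho)\,b(z)\,\chi\in C_c^\infty .
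\]
Then $(i\partial_t-H)\psi_\rho=-H'\psi_\rho$. The norm of the right side is bounded by a constant $C_1$ independent of $t$ and $\rho$. Put $t_0=1/(2C_1)$. For every self-adjoint extension $\widetilde H$, Duhamel's formula gives
\begin{equation}\label{E:close}
\|e^{-it\widetilde H}\psi_\rho(0)-\psi_\rho(t)\|\leqslant\tfrac12,\qquad|t|<t_0 .
\end{equation}

Fix $0<|t|<t_0$. In the variable $y'=y/\rho$, the phase of $\psi_\rho(t)$ is $-\lambda/|y'|$ with $\lambda=t\kappa/\rho$. Its gradient has length at least $|\lambda|/4$ on the support of $F$. By nonstationary phase, the Fourier transform of $e^{-i\lambda/|y'|}F(y')$ is $O(|\lambda|^{-2})$ uniformly on the ball of radius $|\lambda|/8$. Its $L^2$ norm over that ball therefore tends to zero as $\rho\to0$. In other words, the part of $\psi_\rho(t)$ with $y$-frequency at least $|t\kappa|/(8\rho^2)$ has norm tending to $1$. By \eqref{E:close}, for small $\rho$,
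\[
\|e^{-it\widetilde H}\psi_\rho(0)\|_{H^{s'}}\gtrsim\rho^{-2s'},\qquad\text{while}\qquad\|\psi_\rho(0)\|_{H^s}\lesssim\rho^{-s},
\]
with constants independent of $\rho$. Since $2s'>s$, the operator $e^{-it\widetilde H}$ is not bounded from $H^s$ to $H^{s'}$. By the closed graph theorem, it does not map $H^s$ into $H^{s'}$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Put $d=c_1-c_2$ and $\nu=\kappa/d$, so that $\nu^2>3/4$. For radial functions $f,g$, write
\[
[f,g]=f(r)\chi+ig(r)(\alpha_1\cdot\hat y)\chi .
\]
By \eqref{E:chi}, the vectors $\chi$ and $(\alpha_1\cdot\hat y)\chi$ are orthonormal, and $\alpha_2^l\alpha_1^n\chi=\alpha_1^n\alpha_1^l\chi$. The vector field $g(r)\hat y$ has a symmetric Jacobian matrix and divergence $g'+2g/r$. It follows that, for $r>0$,
\begin{equation}\label{E:radial}
D[f,g]=d\,[g'+2g/r,\,-f'] .
\end{equation}
The equation $(D+\kappa/r)[f,g]=0$ thus becomes the Euler system
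\[
f'=\nu g/r,\qquad g'+2g/r=-\nu f/r .
\]
Its exponents are $-1\pm\sqrt{1-\nu^2}$, with a logarithm if $\nu^2=1$. Their real parts exceed $-3/2$, so every solution lies in $L^2(r^2dr)$ near $r=0$. Choose two real solutions $(f_1,g_1)$ and $(f_2,g_2)$ whose Wronskian $r^2(f_1g_2-g_1f_2)$, which is constant, equals $1$.

Let $\zeta(r)$ be real and smooth, equal to $1$ near $0$, and supported in $\{r<r_0\}$. Put
\[
\psi_n=[\zeta f_n,\zeta g_n]\,b(z),\qquad n=1,2 .
\]
Away from $\{r=0\}$, the function $H\psi_n$ is square integrable. Functions in $C_c^\infty$ which vanish near $\{r=0\}$ are dense in $H^1$, by Hardy's inequality and a cutoff. Hence $\psi_n$ belongs to the domain of $H^*$, and $H^*\psi_n$ is given by the differential expression.

We compute $\la\psi_1,H^*\psi_2\ra-\la H^*\psi_1,\psi_2\ra$. The contribution of $H'$ vanishes by integration by parts in $z$, and that of $\kappa/r$ cancels pointwise. By \eqref{E:radial}, what remains is
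\[
4\pi d\int_0^\infty\frac{\partial}{\partial r}\Big(\zeta^2r^2(f_1g_2-g_1f_2)\Big)dr=-4\pi d\neq0 .
\]
So $H^*$ is not symmetric, and $H$ is not essentially self-adjoint.
\end{proof}

\end{document}
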